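# A stable local decomposition of divergence-free Scott–Vogelius velocities on general tetrahedral grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that continuous, divergence-free, piecewise polynomial fields of degree $k$ split stably into divergence-free fields supported in vertex stars. This holds for $k\ge6$ on every shape-regular tetrahedral grid, and for $k\ge5$ on Freudenthal grids, which proves the second conjecture of Farrell, Mitchell and Scott. Both degrees are sharp. As a consequence, multilevel methods with vertex-star smoothers converge uniformly in the mesh size, the number of levels and the grad-div parameter.

Neither the dimension of the divergence-free space nor an inf-sup condition is needed. The splitting is lifted from a finite element complex of lower regularity.

**Keywords.** Scott–Vogelius element, discretized Stokes complex, locally supported basis, robust multigrid method.

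## 1. Introduction

Nearly incompressible elasticity and augmented Lagrangian methods for incompressible flow both lead to the form
$$A_\gamma(u,v)=(\varepsilon(u),\varepsilon(v))+\gamma(\operatorname{div}u,\operatorname{div}v),$$
where $\varepsilon$ is the symmetric gradient and $\gamma$ is large. A subspace correction method can be robust in $\gamma$ only if its subspaces split the kernel of the divergence [11, 17]. Let $Z_h$ be this kernel in the continuous piecewise polynomial fields of degree $k$, and let $Z_a$ be its subspace on the star of a vertex $a$. We say that $Z_h$ has a **star decomposition** if
$$Z_h=\sum_a Z_a. \tag{1}$$
This paper concerns the degrees for which (1) holds on tetrahedral grids.

**A brief review of earlier works.** In the plane, $Z_h$ is the curl of a space of $C^1$ splines, and the basis of Morgan and Scott [14] yields (1) for $k\ge4$. Robust multigrid methods for the Scott–Vogelius element [18] rest on this fact [10]. In three dimensions, exact complexes with local bases are known on Alfeld splits [8], where they lead to robust macro-element solvers [7]. They are also known for velocities with extra smoothness at vertices and edges [3, 15]. These results do not cover the full Lagrange space on an unsplit grid.

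For that space, Farrell, Mitchell and Scott [6] made two conjectures on Freudenthal grids. The first is that the inf-sup condition, proved for $k\ge6$ in [20], holds for $k\ge4$. It was recently proved in [5, 12]. The second is that the kernel of the divergence has a stable decomposition over vertex stars for $k\ge5$. To our knowledge, the second conjecture has remained open.

**Main results.**

1. Under the usual topological assumption, a stable star decomposition exists for $k\ge6$ on every shape-regular tetrahedral grid, and for $k=5$ on a class containing the Freudenthal grids (Theorem 5). Singular and nearly singular edges and vertices are allowed.
2. With Dirichlet boundary conditions, (1) fails for $k=5$ on some grids, and for $k=4$ on Freudenthal grids (Theorem 6).
3. For the degrees and grids in item 1, additive and multiplicative multilevel methods for $A_\gamma$ converge uniformly in $\gamma$, the mesh size and the number of levels (Theorem 9). This needs neither the topological assumption nor elliptic regularity.

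**Main technical ingredient.** We follow the indirect approach of Shuo Zhang [21], who studied a planar cubic space that has no description by Ciarlet's triple. In that work, a discretized Stokes complex is analysed through a complex of lower regularity. Local kernel functions are obtained by first constructing weakly rot-free fields and then correcting them with cell bubbles.

Here the lower-regularity complex is the Whitney complex, and "weakly divergence-free" means that the divergence has zero cell means and vanishes on all edges. The additional step is Lemma 4, which splits a field over the stars without creating divergence on edges. It leaves the piecewise second-order jet at each vertex intact, so the constraints at a vertex never have to be identified.

**Bibliographic remark.** Treating vertices, edges, cell means and bubbles in turn is familiar from inf-sup proofs [5, 12, 15, 20]. Lemma 2 is known [3, 15], and sorting multi-indices by their distance to subsimplices is standard [3, 9]. Lemma 1 is of a type used in $H(\operatorname{div})$ multigrid theory [1]. The summation arguments of Section 4 follow [16, 19].

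**Organization of the paper.** Section 2 introduces the spaces and the local operators. Section 3 proves the star decomposition and its sharpness. Section 4 treats multilevel methods, and Section 5 concludes.

## 2. Finite element spaces and finite element complexes

### 2.1. Preliminaries

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz polyhedron with a conforming tetrahedral grid $\mathcal T_h$. Let $\Gamma_D$ be a closed union of boundary faces. An edge or face is *free* if it is not contained in $\Gamma_D$.

The hat function of a vertex $a$ is $\lambda_a$. Its support is the star $\omega_a$, of diameter $h_a$. Each face has a fixed unit normal $n_F$, and $\Phi_F(v)=\int_Fv\cdot n_F$. We write $\|\cdot\|_D$ for the $L^2(D)$ norm, omitting $D=\Omega$, and $Q$ for the $L^2$ projection onto piecewise constants. Unless stated otherwise, the constants in $\lesssim$ depend only on $k$ and the shape regularity.

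Let $S_h$ be the space of continuous piecewise polynomial vector fields of degree at most $k$. Set

- $V_h=\{v\in S_h: v=0\text{ on }\Gamma_D\}$ and $V_a=\{v\in V_h: v=0\text{ wherever }\lambda_a=0\}$;
- $Z_h=\{v\in V_h:\operatorname{div}v=0\}$ and $Z_a=Z_h\cap V_a$.

Every $u\in S_h$ has a unique expansion $u=\sum_\alpha\lambda^\alpha u_\alpha$ with $u_\alpha\in\mathbb R^3$. Here $\alpha$ runs over the multi-indices on the vertex set that have $|\alpha|=k$ and are supported on a simplex of the grid. The field vanishes on a simplex exactly when all coefficients supported on that simplex vanish.

Likewise, $q\in P_{k-1}(T)$ is written $q=\sum_{|\beta|=k-1}q_\beta\lambda^\beta$. With $\delta_x$ the unit multi-index of the vertex $x$,
$$(\operatorname{div}u|_T)_\beta=\sum_{x\text{ vertex of }T}(\beta_x+1)\,\nabla\lambda_x|_T\cdot u_{\beta+\delta_x}. \tag{2}$$
Call $\beta$ an *edge index* if it has at most two nonzero entries, and put
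$$|q|_{E,T}=|T|^{1/2}\max\{|q_\beta|:\beta\text{ is an edge index}\}.$$
Then $|q|_{E,T}\lesssim\|q\|_T$, and $|q|_{E,T}=0$ exactly when $q$ vanishes on the edges of $T$.

An interior face, shared by cells with remaining vertices $d$ and $d'$, is *flat* if it has an edge $ab$ with $a,b,d,d'$ coplanar. The pair $(\mathcal T_h,k)$ is **admissible** if $k\ge6$, or if $k=5$ and every interior face is flat.

To describe the Freudenthal grid on the lattice $h\mathbb Z^3$, call the four vectors $h\mathbf e_1$, $h\mathbf e_2$, $h\mathbf e_3$ and $-h(1,1,1)$ *steps*. The cells are the tetrahedra $a_0a_1a_2a_3$ for which the differences $a_{i+1}-a_i$, with indices modulo 4, are the four steps in some order. The neighbor across the face opposite $a_i$ has the remaining vertex
$$a_i'=a_{i-1}+a_{i+1}-a_i. \tag{3}$$
Hence every interior face is flat, and **Freudenthal grids are admissible for all $k\ge5$**.

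### 2.2. An auxiliary finite element complex

Consider the Whitney complex [2]
$$ND_h\xrightarrow{\ \operatorname{curl}\ }RT_h\xrightarrow{\ \operatorname{div}\ }\mathbb P^0_h. \tag{4}$$
The lowest-order Nédélec space $ND_h$ has the basis $w_e$, indexed by free edges and dual to edge integrals. The Raviart–Thomas space $RT_h$ has the basis $r_F$, indexed by free faces and dual to the fluxes $\Phi_F$. The last space consists of the piecewise constants.

Put $RT_a=\operatorname{span}\{r_F:a\in F\}$. Then $\operatorname{curl}w_e\in RT_a$ for either endpoint $a$ of $e$. For $u\in V_h$, the interpolant $\Pi u=\sum_F\Phi_F(u)r_F$ satisfies
$$\operatorname{div}\Pi u=Q\operatorname{div}u,\qquad \|\Pi u\|_T\lesssim\|u\|_T.$$

The complex (4) is exact at $RT_h$ precisely when

**(H)** the relative cohomology group $H^2(\overline\Omega,\Gamma_D;\mathbb R)$ vanishes.

For example, (H) holds if $\Omega$ is convex and $\Gamma_D$ is empty, one side of $\Omega$, or all of $\partial\Omega$. Suppose that (H) holds and that $\Gamma_D$ is empty, all of $\partial\Omega$, or a part with Lipschitz relative boundary. The discrete Poincaré inequality [2, 13] then states that every divergence-free $\sigma\in RT_h$ can be written as
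$$\sigma=\operatorname{curl}\psi,\qquad \psi\in ND_h,\qquad\|\psi\|\le C_P\|\sigma\|, \tag{5}$$
with $C_P$ depending only on $\Omega$, $\Gamma_D$ and the shape regularity.

The next lemma does not need (H).

**Lemma 1.** *Let $\mathcal T_h$ refine a grid $\mathcal T_H$ that resolves $\Gamma_D$, with at most $M$ cells in each coarse cell. Suppose that $\sigma\in RT_h$ has zero total flux through every coarse face. Then $\sigma=\sum_a\sigma_a$ with $\sigma_a\in RT_a$ and*
$$\sum_a\|\sigma_a\|^2\lesssim\|\sigma\|^2,\qquad\sum_a\|\operatorname{div}\sigma_a\|^2\lesssim\|\operatorname{div}\sigma\|^2.$$
*The constants also depend on $M$.*

*Proof.* On a coarse cell $K$, $\operatorname{div}\sigma$ has mean zero. Using a spanning tree of the fine cells in each $K$, choose $\sigma'\in RT_h$ with $\operatorname{div}\sigma'=\operatorname{div}\sigma$ and zero normal trace on all coarse faces. Its fluxes in $K$ satisfy
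$$|\Phi_F(\sigma')|\lesssim h_K^{3/2}\|\operatorname{div}\sigma\|_K\lesssim h_K^{1/2}\|\sigma\|_K.$$

On a free coarse face, the fine fluxes of $\sigma-\sigma'$ sum to zero. They are therefore the circulations of suitable values on the fine edges interior to that face. Let $\psi_1\in ND_h$ have these edge values.

The field $\sigma-\sigma'-\operatorname{curl}\psi_1$ is divergence-free and has zero normal trace on each $\partial K$. By exactness of (4) on $(K,\partial K)$, it equals $\operatorname{curl}\psi_2$, where $\psi_2$ uses only edges interior to coarse cells. All these systems have incidence matrices of bounded size. Thus $\psi_1+\psi_2=\sum_e\psi_ew_e$ can be chosen with $|\psi_e|\lesssim h_K^{1/2}\|\sigma\|_K$ for $e\subset K$.

In the expansion
$$\sigma=\sum_F\Phi_F(\sigma')r_F+\sum_e\psi_e\operatorname{curl}w_e,$$
assign each term to one vertex of its face or edge. The estimates follow from $\|r_F\|+\|\operatorname{curl}w_e\|\lesssim h_K^{-1/2}$ and $\|\operatorname{div}r_F\|\lesssim h_K^{-3/2}$. ∎

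### 2.3. Local operators on cells, faces and stars

**Lemma 2.** *Let $k\ge4$. There is a linear map $B_T:P_{k-1}(T)\to(P_k(T)\cap H^1_0(T))^3$ with*
$$\|B_Tq\|_T\lesssim h_T\|q\|_T,\qquad\|q-\operatorname{div}B_Tq\|_T\lesssim|q|_{E,T}+\|Qq\|_T.$$

*Proof.* Let $Y$ consist of the polynomials in $P_{k-1}(T)$ that vanish on the edges. The divergence of a bubble lies in $Y$ and has mean zero. If $|\alpha|=k$ and all four entries of $\alpha$ are positive, then for vertices $x,y$ of $T$,
$$\operatorname{div}\Big(\frac{\lambda^\alpha}{\alpha!}(x-y)\Big)=\frac{\lambda^{\alpha-\delta_x}}{(\alpha-\delta_x)!}-\frac{\lambda^{\alpha-\delta_y}}{(\alpha-\delta_y)!}.$$
Every non-edge index $\beta$ equals $\alpha-\delta_x$ for some such $\alpha$. Any two such $\alpha$ are connected, through indices with positive entries, by moves $\alpha\mapsto\alpha-\delta_x+\delta_y$.

Consequently, a functional on $Y$ that annihilates the divergences of bubbles takes one value on all the basis functions $\lambda^\beta/\beta!$. The range of the divergence is therefore the mean-zero subspace of $Y$.

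On a reference cell, choose a right inverse on this subspace and extend it linearly to $P_{k-1}$. Then $q-\operatorname{div}B_Tq$ depends only on the edge coefficients and the mean of $q$. The Piola transform gives the result on $T$. ∎

We extend $B_Tq$ by zero outside $T$.

**Lemma 3.** *Let $F$ be a free face. Suppose that $k\ge6$, or that $k=5$ and $F$ is flat or lies on $\partial\Omega$. Then there is $\varphi_F\in\bigcap_{a\in F}V_a$ such that $\Phi_F(\varphi_F)=1$, $\|\varphi_F\|\lesssim h_F^{-1/2}$, and $\operatorname{div}\varphi_F$ vanishes on the edges of every cell.*

*Proof.* Write $F=abc$. For $k\ge6$, normalize $(\lambda_a\lambda_b\lambda_c)^2n_F$.

For $k=5$, let $abcd$ be an adjacent cell. If $F$ is interior, label its vertices so that $a,b,d,d'$ are coplanar. Then $\nabla\lambda_c\cdot(d-a)=0$ on each adjacent cell. Hence the divergence of $\lambda_a^2\lambda_b^2\lambda_c\,(d-a)$ is divisible by $\lambda_a\lambda_b\lambda_c$. Shape regularity gives $|(d-a)\cdot n_F|\gtrsim h_F$, so this field can be normalized with the stated bound. ∎

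Note that $\varphi_F$ vanishes on all other faces.

**Lemma 4.** *Let $k\ge5$, and let the grid be arbitrary. There are linear maps $W_a:S_h\to S_h$ such that:*

1. *$\sum_aW_au=u$, $W_au=0$ wherever $\lambda_a=0$, and $W_aV_h\subset V_a$;*
2. *on each cell, $\|W_au\|_T\lesssim\|u\|_T$ and $|\operatorname{div}W_au|_{E,T}\le|\operatorname{div}u|_{E,T}$;*
3. *$(W_au)_\alpha=u_\alpha$ whenever $\alpha_a\ge k-2$.*

*Proof.* Order the vertices, and give each index $\alpha$ an *owner* as follows.

- If $\alpha_x\ge k-2$, the owner is $x$. It is unique because $k\ge5$.
- Otherwise, if $\alpha_a+\alpha_b\ge k-1$ for an edge with $a<b$, the owner is $a$. This edge is unique, since $\alpha_a,\alpha_b\ge2$ and the other entries sum to at most one.
- In the remaining cases, the owner is the first vertex in the support of $\alpha$.

Let $u^x$ be the sum of the terms $\lambda^\alpha u_\alpha$ owned by $x$.

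Consider (2) for an edge index $\beta$. If some $\beta_x\ge k-2$, all four coefficients on the right are owned by $x$. Otherwise $\beta$ is supported on an edge with $a<b$, and $2\le\beta_a,\beta_b\le k-3$. All four coefficients are then owned by $a$, with one exception. For
$$\beta^*=2\delta_a+(k-3)\delta_b,$$
the coefficient $v=u_{\beta^*+\delta_b}$ is owned by $b$. Its contribution to (2) is $(k-2)\nabla\lambda_b\cdot v$. We transfer this contribution to $a$.

Let $\ell(x)=(x-a)\cdot(b-a)/|b-a|^2$, and put
$$g_{ab}=(k-2)\lambda_a^2\lambda_b^{k-3}\sum_c\lambda_cv_c,\qquad v_c=\tfrac12(\nabla\ell\cdot v)(c-a)-\ell(c)v,$$
where $abc$ runs over the faces containing $ab$. On a cell $abcd$ we have $\ell=\lambda_b+\ell(c)\lambda_c+\ell(d)\lambda_d$. Therefore
$$\nabla\lambda_c\cdot v_c+\nabla\lambda_d\cdot v_d=\big(\nabla\ell-\ell(c)\nabla\lambda_c-\ell(d)\nabla\lambda_d\big)\cdot v=\nabla\lambda_b\cdot v.$$
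Thus $(\operatorname{div}g_{ab})_{\beta^*}=(k-2)\nabla\lambda_b\cdot v$. Since $k-3\ge2$, all other edge coefficients of $\operatorname{div}g_{ab}$ vanish.

Define
$$W_xu=u^x+\sum_{b>x}g_{xb}-\sum_{a<x}g_{ax},$$
with sums over the edges at $x$. For each cell and edge index, exactly one of the functions $\operatorname{div}W_xu$ receives the whole coefficient of $\operatorname{div}u$, and the others receive zero. Together with $|v_c|\lesssim|v|$, this proves (2) of the lemma.

The fields $g_{ab}$ cancel in the sum over $x$. Moreover, $g_{ab}$ vanishes on faces not containing $ab$, and it is zero if $u\in V_h$ and $ab\subset\Gamma_D$. This proves the first assertion. The third holds because every exponent in $g_{ab}$ is less than $k-2$. ∎

## 3. Star decomposition of the divergence-free space

This section establishes the following two theorems.

**Theorem 5.** *Let $(\mathcal T_h,k)$ be admissible, and assume (H). Then (1) holds. In particular, $Z_h$ has a basis of star-supported fields.*

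*More precisely, let $u\in Z_h$, and let $\psi\in ND_h$ satisfy $\operatorname{curl}\psi=\Pi u$. Then $u=\sum_au_a$ with $u_a\in Z_a$ and*
$$\|\nabla u_a\|\lesssim h_a^{-1}\|u\|_{\omega_a}+h_a^{-2}\|\psi\|_{\omega_a}. \tag{6}$$
*On quasi-uniform grids for which (5) holds, this gives*
$$\sum_a\|\nabla u_a\|^2\le Ch^{-4}\|u\|^2, \tag{7}$$
*with $C$ independent of $h$.*

**Theorem 6.** *Let $\Gamma_D=\partial\Omega$.*

*(a) For $k=5$, there is a grid of a convex polyhedron on which (1) fails.*

*(b) For $k=4$, (1) fails on the Freudenthal grid of the unit cube for every $h=1/n$ with $n\ge2$.*

### 3.1. Lifting a splitting from the auxiliary complex

**Lemma 7.** *Let $(\mathcal T_h,k)$ be admissible and $u\in V_h$. Suppose that $\Pi u=\sum_a\sigma_a$ with $\sigma_a\in RT_a$. Then $u=\sum_au_a$, where $u_a\in V_a$, $\Pi u_a=\sigma_a$, and*
$$\|u_a\|\lesssim\|u\|_{\omega_a}+\|\sigma_a\|,\qquad\|\operatorname{div}u_a\|\lesssim\|\operatorname{div}u\|_{\omega_a}+\|\operatorname{div}\sigma_a\|. \tag{8}$$

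*Proof.* First correct the fluxes. Summing over the free faces at $a$, set
$$\tilde u_a=W_au+\sum_{F\ni a}\Phi_F(\sigma_a-W_au)\,\varphi_F.$$
For a fixed face, the coefficients of $\varphi_F$ add up to $\Phi_F(\Pi u-u)=0$. Hence $\sum_a\tilde u_a=u$. By Lemmas 3 and 4, $\tilde u_a\in V_a$, $\Pi\tilde u_a=\sigma_a$, and
$$\|\tilde u_a\|\lesssim\|u\|_{\omega_a}+\|\sigma_a\|,\qquad|\operatorname{div}\tilde u_a|_{E,T}\le|\operatorname{div}u|_{E,T},\qquad Q\operatorname{div}\tilde u_a=\operatorname{div}\sigma_a.$$
The first bound uses $|\Phi_F(p)|\lesssim h_T^{1/2}\|p\|_T$ for polynomial fields $p$ on a cell $T\supset F$.

Next correct by bubbles. For $T\subset\omega_a$, put
$$q_{a,T}=\big(\operatorname{div}\tilde u_a-\tfrac14\operatorname{div}u\big)|_T,\qquad u_a=\tilde u_a-\sum_{T\subset\omega_a}B_Tq_{a,T}.$$
The four functions $q_{a,T}$ of a cell add up to zero, so $\sum_au_a=u$. The fluxes are unchanged. The first estimate in (8) follows from Lemma 2 and an inverse inequality.

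Finally, on $T\subset\omega_a$,
$$\operatorname{div}u_a=\tfrac14\operatorname{div}u+(q_{a,T}-\operatorname{div}B_Tq_{a,T}).$$
By Lemma 2, the norm of the last term is at most a constant times $\|\operatorname{div}u\|_T+\|\operatorname{div}\sigma_a\|_T$. ∎

**Proof of Theorem 5.** For $u\in Z_h$ we have $\operatorname{div}\Pi u=0$, so a potential $\psi=\sum_e\psi_ew_e$ exists by (H). Set
$$\sigma_a=\tfrac12\sum_{e\ni a}\psi_e\operatorname{curl}w_e.$$
These fields lie in $RT_a$, are divergence-free, and add up to $\Pi u$. Also $\|\sigma_a\|\lesssim h_a^{-1}\|\psi\|_{\omega_a}$.

Apply Lemma 7. The second estimate in (8) shows that $u_a\in Z_a$. The first, with an inverse inequality, gives (6). Choosing $\psi$ as in (5) gives (7). ∎

**Remark 8.** The factor $h^{-4}$ is unavoidable without a coarse space. If $\Gamma_D=\partial\Omega$, every $u_a\in Z_a$ has mean zero. Poincaré inequalities on the stars then give, for any decomposition,
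$$\|u\|^2=\sum_a(u,u_a)\lesssim h^2\|\nabla u\|\Big(\sum_a\|\nabla u_a\|^2\Big)^{1/2}.$$
With a coarse space, the stability constant is independent of $h$; see Lemma 11.

### 3.2. Degree five on general grids

Both counterexamples use the planar three-direction grid cut out by the lines on which $x_1$, $x_2$ or $x_1-x_2$ is an integer. Adjacent triangles $abc$ and $abc'$ satisfy $c+c'=a+b$. A continuous spline of degree $m$ with Bernstein coefficients $\mathsf b_\alpha$ is therefore $C^1$ across $ab$ exactly when
$$\mathsf b_{\beta+\delta_c}+\mathsf b_{\beta+\delta_{c'}}=\mathsf b_{\beta+\delta_a}+\mathsf b_{\beta+\delta_b} \tag{9}$$
for all $\beta$ supported on $ab$ with $|\beta|=m-1$ [9, Theorem 2.28].

**Proof of Theorem 6(a).** Place this grid on the square $[0,3]^2$ in the plane $x_3=0$. Choose a point $z$ of the square that lies on no grid line. Join every triangle to $N=(z,1)$ and to $S=(z,-1)$. This gives a grid of a convex double pyramid. We extend all fields by zero.

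*Step 1. If $v\in V_h$ and $\operatorname{div}v$ vanishes on the edges of every cell, then $\phi=v_3|_{x_3=0}$ is $C^1$.*

Let $e$ be a planar edge with in-plane unit normal $m$. Let $m^+$ and $m^-$ be the normals of the faces joining $e$ to $N$ and $S$, scaled to have in-plane part $m$. Let $j$ be the jump across $e$ of the $m$-derivative of the planar trace of $v$.

By continuity, the jumps of $\nabla v$ across the two faces, evaluated on $e$, are $j\otimes m^\pm$. Taking matrix traces gives $j\cdot m^\pm=0$. Since $z$ is not on the line of $e$, the difference $m^+-m^-$ is a nonzero multiple of $\mathbf e_3$. Hence $j_3=0$.

*Step 2. Functionals that vanish on every $Z_y$.*

For a compactly supported $C^1$ quintic $\phi$ and a planar vertex $x$, define
$$J_x(\phi)=\frac1{42}\Big(\sum_{\tau\ni x}\ \sum_{\alpha\text{ on }\tau,\ \alpha_x\ge3}\mathsf b_\alpha+\sum_{\text{edges }xy}\mathsf b_{3\delta_x+2\delta_y}\Big),$$
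where $\tau$ runs over triangles. Each quintic Bernstein polynomial has integral $1/42$ over its triangle. An index with no entry at least 3 is a permutation of $(2,2,1)$. Using (9) with $\beta=2\delta_a+2\delta_b$, we obtain
$$\int\phi=\sum_xJ_x(\phi).$$

Suppose that $\phi$ is supported in the planar star of $y\ne x$. Near $x$, it is zero or is supported in two adjacent sectors. These sectors are bounded by three rays lying on distinct lines $\ell_i=0$. The jumps of its piecewise second-order Taylor polynomial at $x$ have the form $c_i\ell_i^2$ and add up to zero. The three squares are linearly independent, so this Taylor polynomial vanishes. Hence $J_x(\phi)=0$, and consequently $J_y(\phi)=\int\phi$.

For $v\in Z_y$, the divergence theorem on the upper pyramid gives $\int\phi=0$. If $y$ is $N$ or $S$, then $\phi=0$. Thus every $J_x$ vanishes on the traces of $\sum_yZ_y$.

*Step 3. A field in $Z_h$ on which some $J_x$ does not vanish.*

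Let $a\ne b$ be interior planar vertices. Apply Lemma 4 to the constant field $\mathbf e_3$. The fields $W_a\mathbf e_3$ and $W_b\mathbf e_3$ lie in $V_h$, and their divergences vanish on all edges. By Steps 1 and 2 and the third assertion of that lemma, their traces satisfy
$$\int\phi_a=J_a(\phi_a)=\frac{36+6}{42}=1,\qquad\int\phi_b=1,\qquad J_a(\phi_b)=0.$$
Thus the divergence of $W_a\mathbf e_3-W_b\mathbf e_3$ has integral zero over each pyramid.

The faces joining an interior planar edge to $N$ or $S$ are flat, and they connect the cells of each pyramid. Adding multiples of their fields $\varphi_F$ makes all cell means of the divergence zero. Lemma 2 then removes the remaining divergence. Neither correction changes the planar trace. The resulting field lies in $Z_h$ and has $J_a=1$. ∎

### 3.3. Degree four on Freudenthal grids

**Proof of Theorem 6(b).** Scale to $h=1$ and extend fields by zero to the infinite grid. Each face has a unique representation $(x,x+s,x+s+s')$ with distinct steps $s,s'$. Orient it in this order, and set
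$$\Xi(v)=\sum_F\Phi_F(v).$$

*Step 1. $\Xi$ vanishes on every $Z_a$.*

For this step only, make a linear change of variables that takes the steps to the vertices of a regular tetrahedron centered at the origin. Transform fields by the Piola map. By (3), adjacent cells are now mirror images in their common face.

Color the vertices by their original coordinate sum modulo 4. Each step raises the color by one. Fix a cell $\hat T=a_0a_1a_2a_3$ with $a_i$ of color $i$, opposite faces $F_i$ and barycentric coordinates $\lambda_i$. Let $R_T:\hat T\to T$ be the color-preserving affine map. Its linear part $O_T$ permutes the steps and is therefore orthogonal. For $v\in Z_a$, define on $\hat T$
$$\bar v=\sum_T\det(O_T)\,O_T^{-1}\,v\circ R_T.$$
This is a divergence-free quartic field.

On a face of $\hat T$, the terms come in pairs related by a reflection, and their tangential components cancel. So $\bar v$ is normal on every face. Each term preserves oriented fluxes. Hence the four fluxes of $\bar v$, with the orientations above, add up to $2\Xi(v)$. After a cyclic relabeling we may assume that $a$ has color 0, and then $\bar v=0$ on $F_0$.

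Being normal on both faces at an edge, $\bar v$ vanishes on the edges. Thus
$$\bar v|_{F_i}=g_i\Big(\prod_{j\ne i}\lambda_j\Big)\nabla\lambda_i,\qquad g_i\in P_1(F_i),\qquad g_0=0.$$
The gradient of $\bar v$ on an edge is determined by its traces on the two adjacent faces. On $F_i\cap F_j=a_ma_n$ this gives
$$0=\operatorname{div}\bar v=\lambda_m\lambda_n\,(g_i+g_j)\,\nabla\lambda_i\cdot\nabla\lambda_j.$$
By (3), $\nabla\lambda_i$ is parallel to $2a_i-a_{i-1}-a_{i+1}$, so $\nabla\lambda_i\cdot\nabla\lambda_{i+1}\ne0$. Therefore $g_i+g_{i+1}=0$ on $F_i\cap F_{i+1}$ for each $i$. With $g_0=0$, these four conditions force
$$g_1=c\lambda_0,\qquad g_2=-c\lambda_0,\qquad g_3=c\lambda_0.$$
Since $|F_i|\,|\nabla\lambda_i|=3|\hat T|$, the total outward flux of $\bar v$ is a nonzero multiple of $c$. Hence $c=0$, and $\Xi(v)=0$.

*Step 2. $\Xi$ does not vanish on $Z_h$.*

Return to the original coordinates, with an interior vertex at the origin. Let $\mu$ denote planar barycentric coordinates. On each of the six planar triangles $0bc$, set
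$$f=\mu_0^4+4\mu_0^3(\mu_b+\mu_c)+6\mu_0^2\mu_b\mu_c,$$
and set $f=0$ elsewhere. Its nonzero Bernstein coefficients are $\mathsf b_{400}=\mathsf b_{310}=\mathsf b_{301}=1$ and $\mathsf b_{211}=\frac12$. By (9), $f$ is $C^1$. With $\chi(t)=\max(1-|t|,0)$, put
$$\Psi=f(x_1,x_2)\chi(x_3)\,\mathbf e_3,\qquad u=\operatorname{curl}\Psi=\chi(x_3)(\partial_2f,-\partial_1f,0).$$
The field $u$ is continuous, piecewise quartic and supported in $[-1,1]^3$. Hence $u\in Z_h$.

Apply Stokes' theorem on each face. An edge from $x$ to $x+s$ occurs in six faces, always in this direction. Every other edge occurs in four faces, twice in each direction, and cancels. The steps $\mathbf e_1$ and $\mathbf e_2$ contribute nothing, as $\Psi$ is parallel to $\mathbf e_3$. The other two steps give
$$\frac{\Xi(u)}6=\sum_{i,j}f(i,j)-\sum_{i,j}\int_0^1f(i+t,j+t)\,dt=1-2\cdot\frac25=\frac15.$$
Thus $u\notin\sum_aZ_a$. ∎

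## 4. On the solution of the discrete systems

Let $\mathcal T_0,\dots,\mathcal T_L$, $L\ge1$, be nested, uniformly shape-regular grids, all admissible for $k$. Assume that the cells of $\mathcal T_l$ have diameters comparable to $h_l=2^{-l}h_0$, and that $\Gamma_D$ is a nonempty union of faces of $\mathcal T_0$. A subscript $l$ refers to the grid $\mathcal T_l$.

We use the coarse space $V_0$ and the star spaces $V_{l,a}$ for $1\le l\le L$. Enumerate them in any order as $U_1,\dots,U_J$, and let $P_i$ be the $A_\gamma$-orthogonal projection of $V_L$ onto $U_i$. Write $\|v\|_\gamma^2=A_\gamma(v,v)$. In this section, constants may also depend on the comparability of the cell sizes and on the Korn constant of $(\Omega,\Gamma_D)$.

**Theorem 9.** *There is a constant $C$, independent of $\gamma\ge0$, $h_0$ and $L$, such that*
$$\operatorname{cond}\Big(\sum_iP_i\Big)\le C,\qquad\|(I-P_J)\cdots(I-P_1)\|_\gamma^2\le1-\frac1C.$$

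The first operator describes the additive multilevel preconditioner. With the subspaces ordered by level, the second is the error operator of a V-cycle with one block Gauss–Seidel sweep per level. We prove three lemmas first.

### 4.1. An interpolation that controls the divergence

For $g\in L^2(\Omega)$, scalar or matrix valued, put
$$\eta_l(g)^2=h_l\sum_{F\text{ face of }\mathcal T_l}\|[Q_lg]\|_F^2,$$
where the jump on a boundary face is the trace. Write $g_m=(Q_m-Q_{m-1})g$, with $Q_{-1}=0$. These functions are mutually orthogonal, and $g_m$ jumps only across faces of $\mathcal T_m$. Scaling gives $\eta_l(g)\lesssim\sum_{m\le l}2^{(m-l)/2}\|g_m\|$. By Young's inequality,
$$\sum_l\eta_l(g)^2\lesssim\|g\|^2. \tag{10}$$

For $u\in V_L$, let $v_l$ be its Crouzeix–Raviart interpolant [4]. This is the piecewise affine field on $\mathcal T_l$ with the same face means as $u$. Its piecewise gradient is $Q_l\nabla u$.

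**Lemma 10.** *There is $I_lu\in V_l$ with the same fluxes as $u$ through the faces of $\mathcal T_l$, such that*
$$\|I_lu-v_l\|\lesssim h_l\,\eta_l(\nabla u),\qquad\|\operatorname{div}I_lu-Q_l\operatorname{div}u\|\lesssim\eta_l(\operatorname{div}u).$$

*Proof.* Let $p_T$ be the affine extension of $v_l|_T$. For $a\notin\Gamma_D$, set $p_a=p_T$ for one cell $T$ at $a$. For $a\in\Gamma_D$, set $p_a=0$.

The fields $p_T$ of adjacent cells agree at the barycenter of their common face. On a Dirichlet face, $p_T$ vanishes at the barycenter. Passing through the faces at $a$, we obtain for $T\subset\omega_a$
$$\|p_a-p_T\|_T\lesssim h_l\,\eta_{l,a}(\nabla u),\qquad\|\operatorname{div}(p_a-p_T)\|_T\lesssim\eta_{l,a}(\operatorname{div}u), \tag{11}$$
where $\eta_{l,a}$ includes only the faces containing $a$.

Define successively
$$\tilde v=\sum_aW_ap_a,\qquad\hat v=\tilde v+\sum_{F\text{ free}}\Phi_F(u-\tilde v)\varphi_F,\qquad I_lu=\hat v-\sum_TB_T\operatorname{div}(\hat v-p_T).$$
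All three fields lie in $V_l$, and the last two have the fluxes of $u$. On a cell $T$,
$$\tilde v-p_T=\sum_{a\text{ vertex of }T}W_a(p_a-p_T),\qquad\Phi_F(u-\tilde v)=\Phi_F(p_T-\tilde v)\quad(F\subset T).$$
Lemmas 2–4 therefore give $\|I_lu-p_T\|_T\lesssim\sum_a\|p_a-p_T\|_T$.

The function $\operatorname{div}(\hat v-p_T)$ has mean zero on $T$, and it has the same edge coefficients as $\operatorname{div}(\tilde v-p_T)$. By Lemmas 2 and 4,
$$\|\operatorname{div}(I_lu-p_T)\|_T\lesssim\sum_{a\text{ vertex of }T}\|\operatorname{div}(p_a-p_T)\|_T.$$
Insert (11) and sum over the cells. ∎

### 4.2. Stability of the multilevel splitting

**Lemma 11.** *Every $u\in V_L$ can be written as $u=\sum_iu_i$ with $u_i\in U_i$ and*
$$\sum_i\|\nabla u_i\|^2\lesssim\|\nabla u\|^2,\qquad\sum_i\|\operatorname{div}u_i\|^2\lesssim\|\operatorname{div}u\|^2.$$
*In particular, all $u_i$ are divergence-free if $u$ is.*

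*Proof.* Set $d_0=I_0u$, $d_l=I_lu-I_{l-1}u$ for $0<l<L$, and $d_L=u-I_{L-1}u$.

On a cell $K\in\mathcal T_{l-1}$, the field $v_l-v_{l-1}$ is affine on a bounded number of pieces. It is continuous at the barycenters of their common faces and has mean zero on each face of $K$. Hence
$$\|v_l-v_{l-1}\|\lesssim h_l\|(Q_l-Q_{l-1})\nabla u\|.$$
Also $\|u-v_{L-1}\|\lesssim h_L\|\nabla u\|$. Combine these bounds with Lemma 10, (10), and the orthogonality of the projections $Q_l-Q_{l-1}$. With an inverse inequality for $d_0-v_0$, we obtain
$$\|\nabla d_0\|^2+\sum_{l\ge1}h_l^{-2}\|d_l\|^2\lesssim\|\nabla u\|^2,\qquad\sum_{l\ge0}\|\operatorname{div}d_l\|^2\lesssim\|\operatorname{div}u\|^2.$$

For $l\ge1$, the field $d_l\in V_l$ has zero flux through every face of $\mathcal T_{l-1}$. Split $\Pi_ld_l$ by Lemma 1 and lift the splitting by Lemma 7. This gives $d_l=\sum_au_{l,a}$ with $u_{l,a}\in V_{l,a}$ and
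$$\sum_a\|\nabla u_{l,a}\|^2\lesssim h_l^{-2}\|d_l\|^2,\qquad\sum_a\|\operatorname{div}u_{l,a}\|^2\lesssim\|\operatorname{div}d_l\|^2.$$
These fields, together with $d_0$, form the required splitting. ∎

**Lemma 12.** *For all $y_i,z_i\in U_i$,*
$$\sum_{i,j}|A_\gamma(y_i,z_j)|\lesssim\Big(\sum_i\|y_i\|_\gamma^2\Big)^{1/2}\Big(\sum_j\|z_j\|_\gamma^2\Big)^{1/2}.$$

*Proof.* Let $D$ be $\varepsilon$ or $\operatorname{div}$. Take $g=Dy_i$ on level $m$, and fields $z_b\in V_{l,b}$ on a level $l>m$.

If $\omega_b$ lies in the interior of a cell of $\mathcal T_m$, then $Dz_b$ has mean zero. Hence
$$|(g,Dz_b)|\lesssim h_l\|\nabla g\|_{\omega_b}\|Dz_b\|.$$
The other stars lie within distance $Ch_l$ of the faces of $\mathcal T_m$. Since $g$ is piecewise polynomial, its squared norm on this strip is at most $C2^{m-l}\|g\|^2$. With an inverse inequality for $g$, we get
$$\sum_b|(g,Dz_b)|\lesssim2^{(m-l)/2}\|g\|\Big({\sum_b}'\|Dz_b\|^2\Big)^{1/2},$$
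where the last sum runs over the stars that overlap the support of $g$. For equal levels, the same bound follows from the Cauchy–Schwarz inequality.

Each fine star overlaps the supports of boundedly many subspaces of level $m$. Sum over these subspaces, and then over the levels using the geometric decay. The case $l<m$ is symmetric. Finally, add the estimates for the two choices of $D$ with weights $1$ and $\gamma$. ∎

**Proof of Theorem 9.** By Lemma 11 and Korn's inequality, every $u\in V_L$ has a splitting with
$$\sum_i\|u_i\|_\gamma^2\le K_0\|u\|_\gamma^2.$$
Let $K_1$ be the constant of Lemma 12. For $P=\sum_iP_i$, the quantity $A_\gamma(P^{-1}u,u)$ is the minimum of $\sum_i\|u_i\|_\gamma^2$ over all splittings of $u$ [16, 19]. Thus the spectrum of $P$ lies in $[K_0^{-1},K_1]$.

For the multiplicative method, put $e_0=u$, $y_i=P_ie_{i-1}$ and $e_i=e_{i-1}-y_i$. Orthogonality gives
$$\|u\|_\gamma^2-\|e_J\|_\gamma^2=\sum_i\|y_i\|_\gamma^2,\qquad A_\gamma(e_i,u_i)=0.$$
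Since $u=e_i+\sum_{j\le i}y_j$, it follows that
$$\|u\|_\gamma^2=\sum_i\sum_{j\le i}A_\gamma(y_j,u_i)\le K_1K_0^{1/2}\Big(\sum_j\|y_j\|_\gamma^2\Big)^{1/2}\|u\|_\gamma.$$
Therefore $\|e_J\|_\gamma^2\le(1-K_0^{-1}K_1^{-2})\|u\|_\gamma^2$. ∎

## 5. Conclusion and discussion

The second conjecture of [6] holds. The star decomposition is valid from degree five on Freudenthal grids and from degree six on arbitrary tetrahedral grids, and neither threshold can be lowered. Since the star problems have bounded size, one step of either method in Theorem 9 costs $O(\dim V_L)$ operations apart from the coarse solve.

No right inverse of the divergence on the whole velocity space was used. The convergence rates therefore stay uniform on grids whose inf-sup constant is arbitrarily small. This is a statement about the solver; the accuracy of the discrete pressure on such grids is a separate matter.

The constants obtained here depend on $k$, and degree-uniform bounds are not addressed. It would also be of interest to characterize the grids on which (1) holds for $k=5$, and to find the smallest patches that suffice for $k=4$ on Freudenthal grids.
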